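# Erasure instead of diligence: short proofs of reverse simulation and factorization for the distant Bang calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arrial, Guerrieri and Kesner proved that their embeddings of call-by-name and call-by-value into the distant Bang calculus preserve and reflect full, surface and internal reduction, and that all three calculi satisfy surface factorization. We give short, self-contained proofs of both theorems, for the same calculi and the same embeddings. For the first, we erase the modalities from a reduction sequence instead of reordering it. For the second, one inductive relation treats the three calculi at once, with no termination argument.

## 1. Introduction

### Known results

The distant Bang calculus dBang [BKRV] subsumes two calculi with explicit substitutions: the call-by-name calculus dCBN [A] and the call-by-value calculus dCBV [AP]. In *The Benefits of Diligence* [AGK], Arrial, Guerrieri and Kesner introduced a new embedding of dCBV into dBang and proved two main results.

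**Preservation** (Theorem 1 below). The embeddings preserve and reflect reductions, step counts and normal forms. The hard case is dCBV, where dereliction steps take a term out of the image of the embedding.

The proof in [AGK] first rearranges a reduction into a *diligent* one, in which dereliction steps are performed as early as possible. This requires confluence of the dereliction rule and its commutation with the other rules, separately for full, surface and internal reduction. Diligent reductions are then read back using two translations of contexts, substitution lemmas for the embedding, and two long inversion inductions.

**Factorization** (Theorem 2 below). In each calculus, surface steps can be performed before internal ones.

For dBang, [AGK] applies the abstract factorization theorem of [A]. This requires nine swap properties and termination of each of the three surface rules. Factorization for dCBN and dCBV, first proved in [A] and [AP], is then deduced through the embeddings.

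To our knowledge these are the simplest existing proofs. The recent paper [CCK] refers to [AGK] for both reverse simulation and dBang factorization. Analogous results for calculi without explicit substitutions appear in [GM, FG, EPU].

### What is new

We prove both theorems at full strength, without using any result from the literature.

- For preservation, we give a four-line grammar that contains the call-by-value image and is closed under reduction. On this grammar, erasing the modalities turns each step into a source step or an equality. One invariant, which records whether dereliction redexes lie under abstractions, handles surface and internal reduction. The proof needs no diligence, confluence or commutation. It also needs no context translation or substitution lemma for the call-by-value embedding.
- The resulting statement (Proposition 3) is stronger than that of [AGK]. *Every* reduction from an image projects to the source, in its original order and whatever its endpoint.
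- For factorization, one argument with five root cases covers all three calculi. It is independent of the embeddings.

The general techniques are not new. Inverse translations on a reduction-closed grammar are used by Sabry and Wadler [SW], by Guerrieri and Manzonetto [GM] for the Bang calculus without explicit substitutions, and by Barenbaum and Bonelli [BB] for a different target calculus. Section 4 adapts the inductive proof of standardization due to Loader [L] and Kashima [K], which goes back to ideas of Plotkin and Xi. Our contributions are the grammar and invariant for the embedding of [AGK], and the uniform treatment of factorization at a distance.

## 2. Definitions and statements

### The calculi

The terms and list contexts of dBang are

$$M,N ::= x \mid \lambda x.M \mid M\,N \mid M[x\backslash N] \mid\ !M \mid \mathsf{der}(M), \qquad\quad L ::= \square \mid L[x\backslash N].$$

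The *closure* $M[x\backslash N]$ has body $M$ and argument $N$, and binds $x$ in $M$. Capture-avoiding substitution is written $M\{x\backslash N\}$. Terms are taken up to α-conversion, and bound variables are always chosen fresh. Every term is uniquely of the form $L\langle M\rangle$ with $M$ not a closure. We call $M$ its *core*.

The terms of dCBN and dCBV are the *source terms*, those without $!$ and $\mathsf{der}$. A *value* $v$ is a source term that is a variable or an abstraction. The rules are:

$$
\begin{array}{llrcl}
\text{all three} & (\mathsf{dB}) & L\langle\lambda x.M\rangle\,N &\mapsto& L\langle M[x\backslash N]\rangle\\
\text{dBang} & (\mathsf{d}) & \mathsf{der}(L\langle !M\rangle) &\mapsto& L\langle M\rangle\\
\text{dBang} & (\mathsf{s}) & M[x\backslash L\langle !N\rangle] &\mapsto& L\langle M\{x\backslash N\}\rangle\\
\text{dCBN} & (\mathsf{s}) & t[x\backslash u] &\mapsto& t\{x\backslash u\}\\
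\text{dCBV} & (\mathsf{s}) & t[x\backslash L\langle v\rangle] &\mapsto& L\langle t\{x\backslash v\}\rangle
\end{array}
$$

We use the single name $\mathsf s$ for the three substitution rules, and write $\mathsf d$ for the rule d! of [AGK].

Each calculus has some *sealed* places:

- in dBang, the body of a bang $!M$;
- in dCBN, the argument of an application or of a closure;
- in dCBV, the body of an abstraction.

A *full* step $\to_F$ contracts a redex in any context. It is *internal* ($\to_I$) if the redex lies within a sealed place, and *surface* ($\to_S$) otherwise. These are the three reductions of [AGK].

For $E\in\{F,S,I\}$, we write $\to_{E,r}$ for an $E$-step by rule $r$. A term is *$\mathsf d$-normal* if it contains no $\mathsf d$-redex anywhere. The *trace* of a reduction sequence is its word of rule names, with every $\mathsf d$ omitted.

### The embeddings

The embedding of dCBN is

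$$x^{\mathsf n}=x,\qquad (\lambda x.t)^{\mathsf n}=\lambda x.t^{\mathsf n},\qquad (t\,u)^{\mathsf n}=t^{\mathsf n}\,!u^{\mathsf n},\qquad (t[x\backslash u])^{\mathsf n}=t^{\mathsf n}[x\backslash !u^{\mathsf n}].$$

The embedding of dCBV is

$$x^{\mathsf v}=\ !x,\qquad (\lambda x.t)^{\mathsf v}=\ !\lambda x.!t^{\mathsf v},\qquad (t[x\backslash u])^{\mathsf v}=t^{\mathsf v}[x\backslash u^{\mathsf v}],$$

$$(t\,u)^{\mathsf v}=\begin{cases}\mathsf{der}(L\langle M\rangle\,u^{\mathsf v})&\text{if } t^{\mathsf v}=L\langle !M\rangle,\\ \mathsf{der}(\mathsf{der}(t^{\mathsf v})\,u^{\mathsf v})&\text{otherwise.}\end{cases}$$

In the statements below, $k\in\{\mathsf n,\mathsf v\}$ and $E\in\{F,S,I\}$. Source terms are reduced in dCBN if $k=\mathsf n$, and in dCBV if $k=\mathsf v$.

**Theorem 1 (Preservation).** *Let $t,u$ be source terms.*

1. *(Simulation and reverse simulation.) There is a reduction $t\to_E^* u$ with trace $w$ if and only if there is a reduction $t^k\to_E^* u^k$ with trace $w$. In particular, the numbers of $\mathsf{dB}$-steps and of $\mathsf s$-steps match.*
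2. *(Stability.) If $t^k\to_E^* M$ and $M$ has no $\to_{E,\mathsf d}$-step, then $M$ is the image of a source term. For $k=\mathsf n$, the condition on $M$ always holds.*
3. *(Normal forms.) $t$ is $\to_E$-normal if and only if $t^k$ is.*

**Theorem 2 (Factorization).** *In each of dBang, dCBN and dCBV, $\ \to_F^*\ =\ \to_S^*\,\to_I^*$.*

## 3. Proof of preservation

The *erasure* $\lfloor M\rfloor$ is the source term obtained by deleting every $!$ and $\mathsf{der}$ from $M$. Erasure extends to contexts, and it commutes with plugging and substitution. The application and closure nodes of $M$ are exactly those of $\lfloor M\rfloor$. Such a node is under a $\lambda$ in $M$ if and only if it is under a $\lambda$ in $\lfloor M\rfloor$.

**Proposition 3.** *The term $t^k$ is $\mathsf d$-normal and $\lfloor t^k\rfloor=t$. Moreover:*

- **(Project)** *Erasing a reduction $t^k\to_E^*M$ term by term turns each $\mathsf d$-step into an equality, and every other step into a source $E$-step by the same rule.*
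- **(Return)** *If $t^k\to_E^*M$, then $M\to_{E,\mathsf d}^*\lfloor M\rfloor^k$.*
- **(Lift)** *If $t\to_{E,r}u$, then $t^k\to_{E,r}M$ for some $M$ with $\lfloor M\rfloor=u$.*

*Proof of Theorem 1 from Proposition 3.* Lift and Return give

$$t\to_{E,r}u\quad\Longrightarrow\quad t^k\to_{E,r}\ \to_{E,\mathsf d}^*\ u^k. \tag{$*$}$$

Iterating $(*)$ proves one direction of (1), and Project proves the other.

In (2), the reduction given by Return must be empty, so $M=\lfloor M\rfloor^k$. For $k=\mathsf n$, neither $t^k$ nor any of its reducts contains $\mathsf{der}$.

For (3), an $E$-step from $t$ lifts to one from $t^k$. An $E$-step from $t^k$ is not a $\mathsf d$-step, so it projects to one from $t$. ∎

### 3.1 Proposition 3 for call-by-name

The term $t^{\mathsf n}$ is $t$ with a bang put on every argument. So it is $\mathsf d$-normal and erases to $t$, and the embedding commutes with plugging and substitution.

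An application is a redex in $t^{\mathsf n}$ exactly when it is one in $t$, and every closure is a redex in both. Corresponding redexes have corresponding contracta:

$$L^{\mathsf n}\langle\lambda x.p^{\mathsf n}\rangle\,!q^{\mathsf n}\mapsto (L\langle p[x\backslash q]\rangle)^{\mathsf n},\qquad\quad p^{\mathsf n}[x\backslash !q^{\mathsf n}]\mapsto (p\{x\backslash q\})^{\mathsf n}.$$

A redex is under a bang in $t^{\mathsf n}$ exactly when it lies within an argument in $t$. Hence $t^{\mathsf n}\to_{E,r}M$ if and only if $M=u^{\mathsf n}$ for some $u$ with $t\to_{E,r}u$. Project, Return and Lift follow. ∎

### 3.2 Proposition 3 for call-by-value

Consider the following grammar with four sorts:

$$
\begin{aligned}
V&::= x\ \mid\ \lambda x.!T\\
A&::= V\ \mid\ A[x\backslash T]\\
B&::=\ !T\ \mid\ B[x\backslash T]\\
T&::=\ !V\ \mid\ T[x\backslash T]\ \mid\ \mathsf{der}(A\,T)\ \mid\ \mathsf{der}(\mathsf{der}(T)\,T)\ \mid\ \mathsf{der}(B)
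\end{aligned}
$$

Terms of sort $T$ are called *decorated*. They are denoted by $T$ and $U$. In this subsection, $L$ ranges over lists whose arguments are decorated. Three facts can be read off the grammar.

- The terms of sort $A$ are the $L\langle V\rangle$, and those of sort $B$ are the $L\langle !T\rangle$. A decorated term whose core is a bang has the form $L\langle !V\rangle$.
- The sorts $A$, $B$ and $T$ are closed under plugging into $L$.
- Every sort is closed under substitutions $\{x\backslash V\}$, because variables arise only from the production $V::=x$.

**Lemma 4 (Erasing a step).** *Let $T$ be decorated, and let $T\to T'$ by rule $r$ in context $C$. Then $T'$ is decorated. If $r=\mathsf d$, then $\lfloor T\rfloor=\lfloor T'\rfloor$. Otherwise $\lfloor T\rfloor\to\lfloor T'\rfloor$ in dCBV, by rule $r$ in context $\lfloor C\rfloor$.*

*Proof.* Inspect the productions that contain an application, a closure or a $\mathsf{der}$. The step must rewrite a subterm generated by a nonterminal in one of four ways:

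$$
\begin{array}{lrcl}
(\mathsf{dB})&\mathsf{der}(L\langle\lambda x.!U\rangle\,U')&\to&\mathsf{der}(L\langle (!U)[x\backslash U']\rangle)\\
(\mathsf s)&X[x\backslash L\langle !V\rangle]&\to&L\langle X\{x\backslash V\}\rangle\qquad(X\text{ of sort }A,\ B\text{ or }T)\\
(\mathsf d)&\mathsf{der}(\mathsf{der}(L\langle !V\rangle)\,U)&\to&\mathsf{der}(L\langle V\rangle\,U)\\
(\mathsf d)&\mathsf{der}(L\langle !U\rangle)&\to&L\langle U\rangle
\end{array}
$$

In each line the right side has the sort of the left side. In the first line, it has the form $\mathsf{der}(B)$. So $T'$ is decorated.

The first line erases to an instance of $\mathsf{dB}$. The second erases to an instance of the dCBV rule $\mathsf s$, since $\lfloor V\rfloor$ is a value. The last two erase to equalities. ∎

**Lemma 5 (The image).**

- (a) *$t^{\mathsf v}$ is decorated and $\mathsf d$-normal, and $\lfloor t^{\mathsf v}\rfloor=t$.*
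- (b) *If $T$ is decorated and $\mathsf d$-normal, then $T=\lfloor T\rfloor^{\mathsf v}$.*
- (c) *An application or closure node that is a redex in $t$ is a redex in $t^{\mathsf v}$.*

*Proof.* (a) Use induction on $t$. Only applications need comment. In the first clause of the embedding, $M$ has sort $V$, so $L\langle M\rangle$ has sort $A$, and it is still $\mathsf d$-normal. In the second clause, the side condition says that the inner $\mathsf{der}$ is not a redex. In both clauses the outer $\mathsf{der}$ stands on an application, so it is not a redex.

(b) Use induction on the size of $T$. The cases $!x$, $\ !\lambda x.!U$ and $U[x\backslash U']$ follow directly from the definition and the induction hypothesis. The case $\mathsf{der}(B)$ cannot occur, since that term is a $\mathsf d$-redex. Two cases remain.

- $T=\mathsf{der}(L\langle V\rangle\,U)$. Apply the induction hypothesis to the smaller $\mathsf d$-normal decorated terms $L\langle !V\rangle$ and $U$, and use the first clause.
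- $T=\mathsf{der}(\mathsf{der}(U')\,U)$. The core of $U'$ is not a bang, by $\mathsf d$-normality. Apply the induction hypothesis to $U'$ and $U$, and use the second clause.

(c) The core of a $\mathsf d$-normal decorated term $U$ is either $!V$ or the dereliction of an application. So if the core of $\lfloor U\rfloor$ is a value, then the core of $U$ is a bang.

Hence a closure $X[x\backslash U]$ in $t^{\mathsf v}$ that erases to a redex is itself a redex. For the same reason, an application $\mathsf{der}(U)\,U'$ in $t^{\mathsf v}$ cannot erase to a redex, as $\mathsf{der}(U)$ would be a $\mathsf d$-redex. Every other application has the form $L\langle V\rangle\,U'$. If it erases to a redex, then $V$ is an abstraction, so it is a redex. ∎

Lemmas 4 and 5 suffice for full reduction. For surface and internal reduction, we must compare "under a bang" with "under a $\lambda$".

**Lemma 6 (Positions).** *In a decorated term:*

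- (a) *a redex under a $\lambda$ is internal;*
- (b) *an internal redex is under a $\lambda$ or strictly inside a $\mathsf d$-redex.*

*Proof.* (a) The body of every abstraction is a bang, and a bang is not itself a redex.

(b) Bangs arise from three productions. A redex under the bang of $!V$ or of $\lambda x.!T$ is under a $\lambda$. The bang of $B::=\ !T$ occurs only inside a term $\mathsf{der}(B)$, which is a $\mathsf d$-redex. ∎

Call a decorated term *$S$-good* if none of its $\mathsf d$-redexes is under a $\lambda$, and *$I$-good* if all of them are. Call every decorated term *$F$-good*. By Lemma 5(a), $t^{\mathsf v}$ is good in all three senses.

**Lemma 7 (Invariant).** *Let $T$ be $E$-good.*

- (a) *If $T\to_E T'$, then $T'$ is $E$-good. Unless it is a $\mathsf d$-step, this step erases to an $E$-step.*
- (b) *If $T$ is not $\mathsf d$-normal, then it has a $\to_{E,\mathsf d}$-step.*

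*Proof.* For $E=F$, part (a) is Lemma 4 and part (b) is trivial. In the other two cases, Lemma 4 leaves only positions to check.

*Case $E=I$.* (a) By Lemma 6(b) and $I$-goodness, the contracted redex is under a $\lambda$. So the erased step, if there is one, is internal. The step changes only the body of an abstraction, so it creates no $\mathsf d$-redex outside abstractions.

(b) Every $\mathsf d$-redex is under a $\lambda$, hence internal by Lemma 6(a).

*Case $E=S$.* (a) By Lemma 6(a), the contracted redex is not under a $\lambda$. So the erased step, if there is one, is surface.

Being $S$-good means that every abstraction in the term is $\mathsf d$-normal. Since no abstraction contains the contracted redex, every abstraction in $T'$ is $W$ or $W\{x\backslash V\}$, where $W$ is an abstraction in $T$ and $V$ is a variable or an abstraction in $T$. Both $W$ and $V$ are $\mathsf d$-normal. The substitution creates no $\mathsf d$-redex, because $V$ is neither a bang nor a closure. So $T'$ is $S$-good.

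(b) An outermost $\mathsf d$-redex is neither under a $\lambda$ nor strictly inside a $\mathsf d$-redex. By Lemma 6(b), it is surface. ∎

*Proof of Proposition 3 for $k=\mathsf v$.* The first sentence is Lemma 5(a).

Let $t^{\mathsf v}\to_E^*M$. By Lemmas 4 and 7(a), every term of this reduction is $E$-good, and Project holds.

Now perform $\to_{E,\mathsf d}$-steps from $M$ for as long as possible. Each step makes the term smaller, so we stop at some term $M'$. This term is $E$-good and has erasure $\lfloor M\rfloor$. It is $\mathsf d$-normal by Lemma 7(b), so $M'=\lfloor M\rfloor^{\mathsf v}$ by Lemma 5(b). This proves Return.

Finally, let $t\to_{E,r}u$. By Lemma 5(c), the contracted node is a redex in $t^{\mathsf v}$. By Lemma 4, contracting it gives a term with erasure $u$. Since $t^{\mathsf v}$ is $\mathsf d$-normal, Lemma 6 shows that this redex is internal exactly when it is under a $\lambda$, that is, exactly when the source step is internal. This proves Lift. ∎

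This completes the proof of Theorem 1.

## 4. Proof of factorization

Fix any one of the three calculi. In this section, lower-case letters range over its terms and $L$ over its lists.

Write each term as $f(t_1,\dots,t_n)$, where $f$ is either a variable (with $n=0$) or a constructor, together with its bound variable if it has one. Define $\Rightarrow$ inductively by the single rule

$$\frac{t\to_S^* f(t_1,\dots,t_n)\qquad t_1\Rightarrow u_1\quad\cdots\quad t_n\Rightarrow u_n}{t\Rightarrow f(u_1,\dots,u_n)}.$$

Taking the surface reduction to be empty shows that $\Rightarrow$ is compatible with every constructor, and hence reflexive. Also, $t\to_S^*t'\Rightarrow u$ implies $t\Rightarrow u$.

For lists, $L\Rightarrow L'$ means that they bind the same variables in the same order and that corresponding arguments are related by $\Rightarrow$.

**Lemma 8.**

- (a) *If $t\Rightarrow u$, then $t\to_S^*\to_I^*u$.*
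- (b) *If $p\Rightarrow p'$ and $q\Rightarrow q'$, then $p\{x\backslash q\}\Rightarrow p'\{x\backslash q'\}$. In dCBV we assume here that $q$ is a value.*
- (c) *If $t\Rightarrow L'\langle f(u_1,\dots,u_n)\rangle$, then $t\to_S^*L\langle f(t_1,\dots,t_n)\rangle$ for some $L\Rightarrow L'$ and $t_i\Rightarrow u_i$.*

*Proof.* (a) Use induction on the derivation. We have $t\to_S^*f(t_1,\dots,t_n)$ and $t_i\to_S^*m_i\to_I^*u_i$ for each $i$. From $f(t_1,\dots,t_n)$, first perform $t_i\to_S^*m_i$ in every unsealed place $i$. These are surface steps of the whole term. Then perform all the remaining steps. Each of them is internal to its subterm or lies within a sealed place, so it is internal.

(b) Substituting $q$ for $x$ maps rule instances to rule instances. In dCBV, this uses the fact that it maps values to values. It also maps surface contexts to surface contexts, so it preserves surface steps.

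Now use induction on the derivation of $p\Rightarrow p'$. If $p'=x$, then $p\to_S^*x$, so $p\{x\backslash q\}\to_S^*q\Rightarrow q'$. Otherwise the premise $p\to_S^*f(p_1,\dots,p_n)$ gives

$$p\{x\backslash q\}\to_S^*f(p_1\{x\backslash q\},\dots,p_n\{x\backslash q\}),$$

and we conclude by the induction hypothesis and the rule.

(c) Use induction on $L'$. For $L'=\square$, this is the definition of $\Rightarrow$. For $L'=L''[y\backslash q']$, the definition gives $t\to_S^*p[y\backslash q]$ with $p\Rightarrow L''\langle f(u_1,\dots,u_n)\rangle$ and $q\Rightarrow q'$. Apply the induction hypothesis to $p$. The resulting steps are surface steps of $p[y\backslash q]$, because the body of a closure is never sealed. ∎

**Lemma 9.** *If $t\Rightarrow u\to_F u'$, then $t\Rightarrow u'$.*

*Proof.* Use induction on the depth of the contracted redex in $u=f(u_1,\dots,u_n)$. If the redex lies in some $u_i$, apply the induction hypothesis to the premise $t_i\Rightarrow u_i$ and reapply the rule.

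Otherwise $u$ is the redex, and it has one of the shapes in the second column of the table below. Unfold $t\Rightarrow u$ once, and apply Lemma 8(c) to the immediate subterm displayed with $L'$, if there is one. That subterm is in an unsealed place of the calculus concerned. So $t$ surface-reduces to the term in the third column, where $p\Rightarrow p'$, $q\Rightarrow q'$ and $L\Rightarrow L'$.

$$
\begin{array}{l|l|l|l}
\text{calculus}&u&\text{surface reduct of }t&\text{its contractum}\\ \hline
\text{all three}&L'\langle\lambda x.p'\rangle\,q'&L\langle\lambda x.p\rangle\,q&L\langle p[x\backslash q]\rangle\\
\text{dBang}&\mathsf{der}(L'\langle !p'\rangle)&\mathsf{der}(L\langle !p\rangle)&L\langle p\rangle\\
\text{dBang}&p'[x\backslash L'\langle !q'\rangle]&p[x\backslash L\langle !q\rangle]&L\langle p\{x\backslash q\}\rangle\\
\text{dCBN}&p'[x\backslash q']&p[x\backslash q]&p\{x\backslash q\}\\
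\text{dCBV}&p'[x\backslash L'\langle q'\rangle],\ q'\text{ a value}&p[x\backslash L\langle q\rangle]&L\langle p\{x\backslash q\}\rangle
\end{array}
$$

In the last row, Lemma 8(c) gives $q$ the same root symbol as $q'$, so $q$ is a value.

Thus in every row the third column is a redex, and contracting it is a root step, hence a surface step. The term $u'$ is the fourth column with primes added. By compatibility and Lemma 8(b), the fourth column is related to $u'$ by $\Rightarrow$. So $t\to_S^*\ \Rightarrow u'$, and therefore $t\Rightarrow u'$. ∎

*Proof of Theorem 2.* Let $t\to_F^*u$. Starting from $t\Rightarrow t$ and applying Lemma 9 at each step gives $t\Rightarrow u$. By Lemma 8(a), $t\to_S^*\to_I^*u$. The converse inclusion is trivial. ∎

## 5. Consequences

The remaining applications in [AGK] follow directly from Proposition 3.

**One-step simulation and diligence.** One-step simulation is $(*)$. One-step reverse simulation is Project and Return, applied to a reduction whose trace has length one.

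If $t^k\to_E^*M$ and $M$ has no $\to_{E,\mathsf d}$-step, project the reduction and lift it again with $(*)$. The result has the same endpoints and trace, and each of its $\mathsf{dB}$- and $\mathsf s$-steps starts from a $\mathsf d$-normal term. So for reductions from an image, diligence is a consequence of preservation. We neither use nor reprove the diligence lemma of [AGK] for arbitrary dBang terms.

**Transfer of confluence.** Suppose $\to_E$ is confluent in dBang, a fact that [AGK] imports from other work for $E=F$ and $E=S$. If $t\to_E^*u_1$ and $t\to_E^*u_2$ in the source, then $u_1^k$ and $u_2^k$ are reducts of $t^k$, so they have a common $E$-reduct $M$. By Project, $\lfloor M\rfloor$ is a common $E$-reduct of $u_1$ and $u_2$.

Likewise, if all surface reductions from a dBang term to normal form use each rule equally often, then Theorem 1(1) and (3) give the same property in the source.

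**Transfer of factorization.** Section 4 treats dCBN and dCBV directly, but their factorization can also be read off from that of dBang. Given $t\to_F^*u$, lift this reduction and factor it as $t^k\to_S^*M\to_I^*u^k$. Internal steps cannot remove a surface $\mathsf d$-redex, and $u^k$ has none, so $M$ has none. By Return, $M=\lfloor M\rfloor^k$. Applying Project twice gives $t\to_S^*\lfloor M\rfloor\to_I^*u$.
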